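\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iid}{\emph{i.i.d.}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the continuum limit of non-dominated sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calder, Esedo\=glu and Hero proved that the Pareto rank among $n$ \iid~points in $\R^d$, divided by $n^{1/d}$, converges uniformly and almost surely to a constant multiple of the value function of a variational problem. We give a short proof under their hypotheses, which allow the density to vanish and to jump across the boundary of a Lipschitz domain. We parametrize a long chain by counting its points, extract a monotone limit, and differentiate. The proof uses the classical law of large numbers for uniform points in a cube and textbook facts about monotone functions. It requires no approximation of the density and no theory of viscosity solutions. We also recover the characterization of the limit by a Hamilton-Jacobi equation.
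\end{abstract}

\section{Introduction}
\label{sec:intro}

Fix $d\geq 2$, and draw an \iid~sequence $X_1,X_2,\dots$ from a density $f$ on $\R^d$. Write $x\leqq y$ if $x_i\leq y_i$ for every $i$, and $x<y$ if $x_i<y_i$ for every $i$. For a finite set $S\subset\R^d$, let $\ell(S)$ be the largest cardinality of a chain in $S$, that is, of a subset totally ordered by $\leqq$. Our subject is the large $n$ behavior of
\[
u_n(x)=\ell\big(\{y\in\X_n : y\leqq x\}\big),\qquad \X_n=\{X_1,\dots,X_n\}.
\]

For uniform points in the unit square, $\ell(\X_n)$ is the length of a longest increasing subsequence of a random permutation. Hammersley~\cite{hammersley} showed that it grows like a constant times $\sqrt n$, and the constant was found to be $2$ by Logan and Shepp~\cite{logan} and Vershik and Kerov~\cite{vershik}. Bollob\'as and Winkler~\cite{bw} treated uniform points in all dimensions. Deuschel and Zeitouni~\cite{dz} allowed a smooth positive density on the square and expressed the limit as a supremum over monotone curves. Formulas of this kind are also known for Lorentzian domains~\cite{bachmat}, for inhomogeneous last passage percolation~\cite{rolla,calder15,ciech}, and for convex chains~\cite{bates}.

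The function $u_n$ also appears in multi-objective optimization~\cite{deb}. \emph{Non-dominated sorting} removes the minimal elements of $\X_n$, then the minimal elements of what is left, and so on, and $X_i$ is removed at step $u_n(X_i)$. Calder, Esedo\=glu and Hero~\cite{ceh} found the continuum limit of this procedure. They first treat piecewise constant densities, by covering chains with finitely many tubes of rectangles and estimating separately the strips in which a tube changes cells. To reach a general density they need the variational problem to be stable under approximation of $f$. They obtain this from the associated Hamilton-Jacobi equation, for which they prove a comparison principle with discontinuous right hand side. Calder~\cite{calder16} gave a second proof, for Poisson samples, in which every subsequential limit of $n^{-1/d}u_n$ is shown to be a viscosity solution. That argument takes uniqueness of the solution as a hypothesis, and for the densities considered here uniqueness is quoted from~\cite{ceh}. Rates of convergence were obtained by Cook and Calder~\cite{cook}, again through viscosity solutions.

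The purpose of this paper is to prove the theorem of~\cite{ceh} directly. The tubes and the approximating densities are replaced by one application of Helly's selection theorem, and the viscosity comparison principle by one application of Fatou's lemma. We state the theorem in Section~\ref{sec:main} and give the whole proof in Sections~\ref{sec:var} and~\ref{sec:proof}. Section~\ref{sec:pde}, on which that proof does not depend, treats the Hamilton-Jacobi equation.

\subsection{Main result}
\label{sec:main}

Let $\R^d_+=(0,\infty)^d$. As in~\cite{ceh}, we assume the following about $f:\R^d\to[0,\infty)$ and a set $\Omega$.
\begin{itemize}
\item[(H1)] $f$ is uniformly continuous on $\Omega$ and vanishes outside $\Omega$.
\item[(H2)] $\Omega$ is a bounded open subset of $\R^d_+$ whose boundary is Lipschitz.
\end{itemize}
Let $\A$ be the set of $C^1$ curves $\gamma:[0,1]\to\R^d$ with $\gamma'(t)\geqq0$ and $\gamma'(t)\neq0$ for all $t$, and put
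\[
J(\gamma)=\int_0^1\big(f(\gamma)\,\gamma_1'\cdots\gamma_d'\big)^{\frac1d}\,dt,
\qquad
U(x)=\sup_{\gamma\in\A\,:\,\gamma(1)\leqq x}J(\gamma).
\]
The only result on random chains that we quote is the one that defines the constant in the limit. It is the starting point of both earlier proofs as well. By Bollob\'as and Winkler~\cite{bw} (see Remark~1 there for the almost sure form), there is $c_d\in(0,\infty)$ such that an \iid~sequence $Y_1,Y_2,\dots$ of uniform points in $[0,1]^d$ satisfies
\begin{equation}\label{eq:bw}
n^{-\frac1d}\,\ell(\{Y_1,\dots,Y_n\})\longrightarrow c_d\quad\text{almost surely.}
\end{equation}
We prove the following, which is \cite[Theorem~1]{ceh}.

\begin{theorem}\label{thm:main}
Assume (H1) and (H2). Then, with probability one,
\[
\sup_{x\in\R^d}\big|n^{-\frac1d}u_n(x)-c_dU(x)\big|\longrightarrow0\quad\text{as } n\to\infty.
\]
\end{theorem}

\subsection{Motivation}
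\label{sec:heur}

Suppose for the moment that $f$ is continuous, and measure the length of chains in units of $c_dn^{1/d}$. By \eqref{eq:bw}, a longest chain in a small box $R$ has length about $(f|R|)^{1/d}$. Joining such chains along a curve $\gamma$ produces a chain of length about $J(\gamma)$, and this is the lower bound.

For the upper bound, take a chain of length $T$ below $x$, and run through it at the rate of $c_dn^{1/d}$ points per unit time. In the limit we see a monotone curve $\gamma$ on $[0,T]$. The box with corners $\gamma(t)$ and $\gamma(t+h)$ holds a chain of length $h$, so
\[
h\lesssim\Big(f(\gamma(t))\prod_{i=1}^d\big(\gamma_i(t+h)-\gamma_i(t)\big)\Big)^{\frac1d}.
\]
Thus $f(\gamma)\gamma_1'\cdots\gamma_d'\geq1$, and the curve has energy at least $T$.

Two things stand between this and $T\leq U(x)$. The curve need not be smooth, or even continuous. Also, when $f$ jumps at $\partial\Omega$, the curve may run along $\partial\Omega$, where $f=0$. Both are dealt with by differentiating the monotone function $U\circ\gamma$. This makes the question local, and a short arc of $\gamma$ can simply be translated into $\Omega$.

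\section{Analysis of variational problem}
\label{sec:var}

Replacing $X_i$ by $X_i/L$ and $f$ by $L^df(L\,\cdot)$ replaces $u_n$ and $U$ by $u_n(L\,\cdot)$ and $U(L\,\cdot)$. We therefore assume that $\Omega\subset(0,1)^d$, and we set $M=\sup f<\infty$. Let $f^*$ be the continuous extension of $f|_\Omega$ to $\overline\Omega$, set equal to zero outside $\overline\Omega$. Then $f\leq f^*\leq M$, $f$ is lower semicontinuous, and $f^*$ is upper semicontinuous.

We use the regularity of $\partial\Omega$ in the following form: each $z\in\R^d$ has an open neighborhood $V$ and a vector $v$ such that
\begin{equation}\label{eq:inward}
\liminf_{\eps\downarrow0}f(x+\eps v)\geq f^*(x)\quad\text{for all }x\in V.
\end{equation}
If $z\notin\partial\Omega$, take $V=\R^d\setminus\partial\Omega$ and $v=0$. If $z\in\partial\Omega$, take a ball $V$ in which $\Omega$ is the region below a Lipschitz graph, in suitable coordinates, and let $v$ point downward. For $x\in V\cap\overline\Omega$ and small $\eps>0$ we have $x+\eps v\in\Omega$, so $f(x+\eps v)\to f^*(x)$. At the remaining points of $V$ we have $f^*=0$.

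A \emph{box} is a set $[x,y]=\{z: x\leqq z\leqq y\}$ with $x\leqq y$. It is \emph{rational} if $x,y\in\mathbb{Q}^d$. For a box $R$ of volume $|R|$ we write
\[
\lambda_-(R)=\Big(|R|\inf_Rf\Big)^{\frac1d},\qquad
\lambda_+(R)=\Big(|R|\sup_Rf^*\Big)^{\frac1d}.
\]
Functions and curves are called \emph{monotone} if they preserve the order $\leqq$. No continuity is implied.

\begin{definition}
A function $W:\R^d\to\R$ satisfies the \emph{box inequality} if
\begin{equation}\label{eq:box}
W(y)-W(x)\geq\lambda_-([x,y])\quad\text{whenever }x\leqq y.
\end{equation}
\end{definition}
Such a function is monotone. Conversely, for a monotone function it is enough to check \eqref{eq:box} when $x<y$, since otherwise the box has volume zero.

\subsection{Basic properties of $U$}

By definition, $U$ is nonnegative and monotone and vanishes outside $\R^d_+$. The next two lemmas are variants of the H\"older estimate and of the easy half of the dynamic programming principle in \cite[Section~2.1]{ceh}.

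\begin{lemma}\label{lem:cont}
$U$ is continuous, and $U=U\circ\pi$, where $\pi$ is the nearest point projection onto $[0,1]^d$.
\end{lemma}
\begin{proof}
Since $f(x)\leq M\prod_j\chi_{[0,1]}(x_j)$, H\"older's inequality shows that a time interval $I$ contributes at most
\[
\Big(M\prod_{j=1}^d\int_I\chi_{[0,1]}(\gamma_j)\,\gamma_j'\,dt\Big)^{\frac1d}
=\Big(M\prod_{j=1}^d\big|\gamma_j(I)\cap[0,1]\big|\Big)^{\frac1d}
\]
to $J(\gamma)$. In particular $U\leq M^{1/d}$. Let $h>0$ and $\gamma(1)\leqq x+he_i$, and take $I=\{t:\gamma_i(t)>x_i\}$. The rest of $\gamma$ is an initial arc lying below $x$, possibly trivial, and it contributes at most $U(x)$. Hence
\[
0\leq U(x+he_i)-U(x)\leq\Big(M\,\big|[x_i,x_i+h]\cap[0,1]\big|\Big)^{\frac1d},
\]
which gives both assertions.
\end{proof}

\begin{lemma}\label{lem:Ubox}
$U$ satisfies the box inequality.
\end{lemma}
\begin{proof}
Let $x<y$, let $\gamma\in\A$ with $\gamma(1)\leqq x$, and put $z=x+\eps(y-x)$ with $0<\eps<1$. We continue $\gamma$ to $z$, and then along the straight segment from $z$ to $y$. To do so in a $C^1$ way, let the velocity change linearly from $\gamma'(1)$ to
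\[
w=\tau^{-1}(z-\gamma(1))-\tfrac12\big(\gamma'(1)+y-x\big)
\]
in time $\tau$, and then linearly from $w$ to $y-x$ in time $\tau$. This brings the curve to $z$, and $w>0$ for small $\tau$ because $\gamma(1)<z$. After rescaling time, which does not affect $J$, the extended curve belongs to $\A$. Its final segment contributes at least $(1-\eps)\lambda_-([x,y])$, so
\[
U(y)\geq J(\gamma)+(1-\eps)\lambda_-([x,y]).
\]
Let $\eps\to0$ and take the supremum over $\gamma$.
\end{proof}

\subsection{Comparison along monotone curves}

We recall three classical facts~\cite{natanson}. A monotone function $g:[a,b]\to\R$ is differentiable almost everywhere, and $\int_a^bg'\leq g(b)-g(a)$. For integrable $g$ we have $h^{-1}\int_t^{t+h}g\to g(t)$ as $h\to0$, for almost every $t$. Finally, by Helly's selection theorem, a uniformly bounded sequence of monotone functions on $[a,b]$ has a subsequence that converges at every point.

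Part (i) of the next lemma will give the lower bound in Theorem~\ref{thm:main}, and part (ii) the upper bound. Pushing a trajectory into the domain is a familiar device in control problems with state constraints~\cite{soner}, and a related shift appears in the doubling of variables in~\cite{ceh}. Here we shift only short arcs, and we never have to join them together.

\begin{lemma}\label{lem:curve}
Let $W$ satisfy the box inequality, and let $\gamma:[a,b]\to\R^d$ be monotone.
\begin{itemize}
\item[(i)] We have $\displaystyle\int_a^b\big(f(\gamma)\,\gamma_1'\cdots\gamma_d'\big)^{\frac1d}\,dt\leq W(\gamma(b))-W(\gamma(a))$.
\item[(ii)] If $W$ is continuous, the same inequality holds with $f^*$ in place of $f$.
\end{itemize}
\end{lemma}
\begin{proof}
Both integrands are measurable and bounded by $M^{1/d}\sum_i\gamma_i'$, hence integrable. Since $W\circ\gamma$ is monotone, it suffices in each case to bound the integrand by $(W\circ\gamma)'$ almost everywhere. Let $t\in(a,b)$ be a point at which $\gamma$ and $W\circ\gamma$ are differentiable.

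(i) Apply \eqref{eq:box} to $[\gamma(t),\gamma(t+h)]$, divide by $h$, and let $h\downarrow0$. Since $f$ is lower semicontinuous, we get $(W\circ\gamma)'(t)\geq(f(\gamma(t))\gamma_1'(t)\cdots\gamma_d'(t))^{1/d}$.

(ii) Take $V$ and $v$ as in \eqref{eq:inward} for $z=\gamma(t)$. Since $\gamma$ is continuous at $t$, we have $\gamma([t,t+h])\subset V$ for small $h>0$. Part (i), applied to the monotone curve $\gamma+\eps v$, gives
\[
\int_t^{t+h}\big(f(\gamma+\eps v)\,\gamma_1'\cdots\gamma_d'\big)^{\frac1d}\,ds
\leq W(\gamma(t+h)+\eps v)-W(\gamma(t)+\eps v).
\]
Let $\eps\downarrow0$. By \eqref{eq:inward}, Fatou's lemma and the continuity of $W$,
\[
\int_t^{t+h}\big(f^*(\gamma)\,\gamma_1'\cdots\gamma_d'\big)^{\frac1d}\,ds
\leq W(\gamma(t+h))-W(\gamma(t)).
\]
Dividing by $h$ and letting $h\downarrow0$ gives the required bound for almost every $t$.
\end{proof}

\section{Large sample asymptotics of $u_n$}
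\label{sec:proof}

Set $\kappa_n=c_dn^{1/d}$. All of the probability in the proof is contained in Section~\ref{sec:boxes}. The argument in Section~\ref{sec:cont} concerns a single realization of the sample.

\subsection{Chains in a box}
\label{sec:boxes}

Comparisons with uniform samples, by thinning or by adding points, are used in~\cite{dz,ceh,calder16}. Rejection sampling provides both at once.

\begin{lemma}\label{lem:boxes}
With probability one, every rational box $R$ satisfies
\[
\lambda_-(R)\leq\liminf_{n\to\infty}\frac{\ell(\X_n\cap R)}{\kappa_n}
\leq\limsup_{n\to\infty}\frac{\ell(\X_n\cap R)}{\kappa_n}\leq\lambda_+(R).
\]
\end{lemma}
\begin{proof}
There are countably many rational boxes, so we may fix $R$. We may also assume that $R\subset[0,1]^d$, since otherwise $\lambda_-(R)=0$ and the upper bound follows from the one for $R\cap[0,1]^d$.

Let $(Y_j,H_j)$, $j\geq1$, be \iid~and uniform on $[0,1]^d\times[0,M]$. Accept $Y_j$ if $H_j<f(Y_j)$, which happens with probability $1/M$. The accepted points are \iid~with density $f$. Since the assertion depends only on the law of the sequence $(X_i)$, we may take $X_n$ to be the $n$th accepted point, say $Y_{N_n}$. By the strong law of large numbers, $N_n/n\to M$ almost surely. For $\theta\in[0,M]$ let
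\[
S_n(\theta)=\{Y_j : j\leq N_n,\ Y_j\in R,\ H_j<\theta\}.
\]
If $\theta|R|>0$, the points $Y_j\in R$ with $H_j<\theta$ form an \iid~uniform sequence in $R$, of which $S_n(\theta)$ is an initial segment. By the strong law again, $\#S_n(\theta)/n\to\theta|R|$. Translating and scaling the coordinates preserves chains, so \eqref{eq:bw} gives
\[
\ell(S_n(\theta))/\kappa_n\longrightarrow(\theta|R|)^{\frac1d}\quad\text{almost surely.}
\]
This is also true if $\theta|R|=0$, when $S_n(\theta)$ is almost surely empty. It remains to note that
\[
S_n\big(\inf\nolimits_Rf\big)\subset\X_n\cap R\subset S_n\big(\sup\nolimits_Rf^*\big).\qedhere
\]
\end{proof}

\subsection{Continuous densities on $\Omega$}
\label{sec:cont}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a realization for which the conclusion of Lemma~\ref{lem:boxes} holds and all $X_i$ lie in $\Omega$.

\medskip\noindent
\emph{Lower bound.} The function $W=\liminf_nu_n/\kappa_n$ is nonnegative and monotone, and it is finite by Lemma~\ref{lem:boxes} with $R=[0,1]^d$. Let $x<y$, and let $R$ be a rational box in the interior of $[x,y]$. Any chain below $x$ can be followed by any chain in $R$, so $u_n(y)\geq u_n(x)+\ell(\X_n\cap R)$. Hence
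\[
W(y)-W(x)\geq\lambda_-(R)\geq\Big(|R|\inf_{[x,y]}f\Big)^{\frac1d}.
\]
Letting $|R|$ tend to the volume of $[x,y]$, we see that $W$ satisfies the box inequality. By Lemma~\ref{lem:curve}(i), every $\gamma\in\A$ with $\gamma(1)\leqq x$ has $J(\gamma)\leq W(\gamma(1))\leq W(x)$. Thus $U\leq W$.

\medskip\noindent
\emph{Upper bound.} Let $x\in\R^d$ and suppose that $0<T<\limsup_nu_n(x)/\kappa_n$. We must show that $T\leq U(x)$. For infinitely many $n$ we have $u_n(x)>T\kappa_n$, so there are distinct points
\[
Z^n_0\leqq Z^n_1\leqq\dots\leqq Z^n_{\lfloor T\kappa_n\rfloor}\leqq x
\]
of $\X_n$. Define $\gamma^n(t)=Z^n_{\lfloor t\kappa_n\rfloor}$ for $t\in[0,T]$. By Helly's theorem, applied to each coordinate, a subsequence converges pointwise to a monotone curve $\gamma$ with $\gamma(T)\leqq x$.

Let $0\leq s<t\leq T$, and let $R$ be a rational box whose interior contains $[\gamma(s),\gamma(t)]$. For large $n$ in the subsequence, $R$ contains $\gamma^n(s)$ and $\gamma^n(t)$. It then contains the whole chain $\gamma^n([s,t])$, which has $\lfloor t\kappa_n\rfloor-\lfloor s\kappa_n\rfloor+1\geq(t-s)\kappa_n$ points. By Lemma~\ref{lem:boxes}, $t-s\leq\lambda_+(R)$. Shrinking $R$ and using the upper semicontinuity of $f^*$, we obtain
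\[
t-s\leq\lambda_+\big([\gamma(s),\gamma(t)]\big).
\]
Divide by $t-s$ and let $t\downarrow s$. Again by upper semicontinuity, $f^*(\gamma)\gamma_1'\cdots\gamma_d'\geq1$ at every $s\in(0,T)$ where $\gamma$ is differentiable. By Lemmas~\ref{lem:cont} and~\ref{lem:Ubox} we may apply Lemma~\ref{lem:curve}(ii) to $U$, and so
\[
T\leq\int_0^T\big(f^*(\gamma)\,\gamma_1'\cdots\gamma_d'\big)^{\frac1d}\,dt
\leq U(\gamma(T))-U(\gamma(0))\leq U(x).
\]

\medskip\noindent
\emph{Uniformity.} We have shown that $u_n/\kappa_n\to U$ at every point. We finish, as in~\cite{ceh}, with the usual argument for monotone functions. Since $u_n=u_n\circ\pi$ and $U=U\circ\pi$, only points of $[0,1]^d$ matter. Let $G=k^{-1}\Z^d\cap[0,1]^d$ and $\one=(1,\dots,1)$. Each point of the cube lies between two points $z$ and $z+\one/k$ of $G$, so by monotonicity
\[
\sup_{\R^d}\Big|\frac{u_n}{\kappa_n}-U\Big|
\leq\max_G\Big|\frac{u_n}{\kappa_n}-U\Big|+\max_{z\in G}\big(U(z+\one/k)-U(z)\big).
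\]
Let $n\to\infty$, and then let $k\to\infty$ using Lemma~\ref{lem:cont}.
\end{proof}

\begin{remark}
The regularity of $\partial\Omega$ entered only through \eqref{eq:inward}, whose proof makes no use of the Lipschitz constant. Hence Theorem~\ref{thm:main} remains true if, near each boundary point, $\Omega$ is the region below a merely continuous graph in suitable coordinates. In particular, $\Omega$ may have cusps of this form.
\end{remark}

\section{Hamilton-Jacobi equation for $U$}
\label{sec:pde}

The proof of Theorem~\ref{thm:main} is complete. It is also shown in~\cite{ceh} that the limit is characterized by
\begin{equation}\label{eq:hj}
d^d\,u_{x_1}\cdots u_{x_d}=f\ \text{ on }\R^d_+,\qquad u=0\ \text{ on }\partial\R^d_+.
\end{equation}
We now derive this from Section~\ref{sec:var}, without doubling variables and without a boundary condition at infinity.

Write $p\in D^+u(x)$ if $u(y)\leq u(x)+\langle p,y-x\rangle+o(|y-x|)$ as $y\to x$, and define $D^-u(x)$ by the reverse inequality. For monotone $u$, every such $p$ satisfies $p\geqq0$. A continuous function $u$ on $[0,\infty)^d$ that vanishes on $\partial\R^d_+$ is a \emph{viscosity solution} of \eqref{eq:hj} if, for all $x\in\R^d_+$,
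\begin{align}
d^dp_1\cdots p_d&\geq f(x)\quad\ \text{for }p\in D^-u(x),\label{eq:super}\\
d^dp_1\cdots p_d&\leq f^*(x)\quad\text{for }p\in D^+u(x).\label{eq:sub}
\end{align}

\begin{theorem}\label{thm:pde}
Assume (H1) and (H2). Then $U$ is the unique monotone viscosity solution of \eqref{eq:hj}.
\end{theorem}
\begin{proof}
\emph{$U$ is a solution.} This is the standard dynamic programming argument, as in~\cite{ceh}. Let $p\in D^-U(y)$ and $a\in\R^d_+$. Applying \eqref{eq:box} to $[y-ta,y]$ and letting $t\downarrow0$ gives $\langle p,a\rangle\geq(f(y)a_1\cdots a_d)^{1/d}$. Taking $a_i=1/(p_i+\eps)$ and letting $\eps\downarrow0$ yields \eqref{eq:super}.

Suppose next that $p\in D^+U(y)$ and $P:=d^dp_1\cdots p_d>\theta>f^*(y)$, so that $p>0$. Let $r>0$ be small, and let $\gamma\in\A$ with $\gamma(1)\leqq y$. Prolong $\gamma$ forward by a segment to $y$, and backward by a ray in the direction $-\one$. The prolonged curve contains a point $x\leqq y$ with $\langle p,y-x\rangle=r$, and $\gamma$ splits into a part below $x$ and a part in $[x,y]$. Since $|y-x|\leq r/\min_ip_i$, we have $f\leq\theta$ on $[x,y]$. By H\"older's inequality and the inequality of arithmetic and geometric means,
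\[
J(\gamma)\leq U(x)+\big(\theta\,|[x,y]|\big)^{\frac1d}\leq U(y)-r+o(r)+(\theta/P)^{\frac1d}\,r,
\]
uniformly in $\gamma$. For small $r$ this contradicts the definition of $U(y)$, and \eqref{eq:sub} follows.

In the rest of the proof $u$ is any monotone viscosity solution, extended by zero to $\R^d$, and $\beta_y(z)=\sum_i(y_i-z_i)^{-1}$ for $z<y$.

\medskip\noindent
\emph{Proof that $u\geq U$.} By Lemma~\ref{lem:curve}(i), it suffices to prove \eqref{eq:box} for $u$. We may assume that $x<y$ and $\theta:=\inf_{[x,y]}f>0$, so that $[x,y]\subset\R^d_+$. The function $\phi(z)=(\theta\prod_i(z_i-x_i))^{1/d}$ satisfies $d^d\phi_{z_1}\cdots\phi_{z_d}=\theta$ for $z>x$. For $\eta>0$, the function $u-\phi+\eta\beta_y$ attains its minimum over $\{x\leqq z<y\}$. If a minimizer had $z>x$, then $p=D\phi(z)-\eta D\beta_y(z)$ would belong to $D^-u(z)$ and satisfy $0\leqq p<D\phi(z)$, contrary to \eqref{eq:super}. So $\phi$ vanishes at the minimizer, and therefore $u-\phi+\eta\beta_y\geq u(x)$ throughout. Letting $\eta\to0$ and then $z\to y$ gives \eqref{eq:box}.

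\medskip\noindent
\emph{Proof that $u\leq U$.} We smooth $U$ by translating, mollifying and gluing, as one does to approximate Sobolev functions up to a boundary \cite[Section~5.3.3]{evans}. Fix $y>0$. Since $\partial\Omega$ is Lipschitz, all vectors close to the downward direction of a boundary chart point into $\Omega$. We can therefore cover $[0,y]$ by finitely many open balls $V_k$, and choose open balls $C_k$, such that $(V_k\cap\overline\Omega)+\eps C_k\subset\Omega$ for all small $\eps>0$. Let $\rho_k$ be a smooth probability density supported in $C_k$. Let $\psi_k\geq0$ be smooth and supported in $V_k$, with $\sum_k\psi_k=1$ near $[0,y]$. Define
\[
U_{k,\eps}(x)=\int U(x+\eps v)\rho_k(v)\,dv,\qquad W_\eps=\sum_k\psi_kU_{k,\eps}.
\]
These functions are smooth and nonnegative, and they tend to $U$ uniformly on $[0,y]$ as $\eps\to0$. By Lemma~\ref{lem:Ubox}, Fatou's lemma and (H1),
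\[
\langle DU_{k,\eps}(x),a\rangle
\geq\int\big(f(x+\eps v)\,a_1\cdots a_d\big)^{\frac1d}\rho_k(v)\,dv
\geq\big(f^*(x)\,a_1\cdots a_d\big)^{\frac1d}-o(1)|a|
\]
as $\eps\to0$, uniformly in $x\in V_k$ and $a\geqq0$. On $[0,y]$ we have $\sum_kD\psi_k=0$, and hence
\[
DW_\eps=\sum_k\psi_kDU_{k,\eps}+\sum_k(U_{k,\eps}-U)D\psi_k.
\]
It follows that $\langle DW_\eps,a\rangle\geq(f^*a_1\cdots a_d)^{1/d}-o(1)|a|$ on $[0,y]$ as well.

Fix $\eta>0$ and let $Q=\{0\leqq x<y\}$. On $Q$ we have $\partial_i\beta_y\geq y_i^{-2}$. So for small $\eps$ and every $x\in Q$, the vector $p=D(W_\eps+\eta\beta_y)(x)$ satisfies $\langle p,a\rangle>(f^*(x)a_1\cdots a_d)^{1/d}$ for all nonzero $a\geqq0$. Taking $a=e_i$ shows that $p_i>0$, and taking $a_i=1/p_i$ shows that $d^dp_1\cdots p_d>f^*(x)$. By \eqref{eq:sub}, the maximum of $u-W_\eps-\eta\beta_y$ over $Q$ must then be attained on $\partial\R^d_+$, where this function is negative. Letting $\eps\to0$ and then $\eta\to0$ gives $u\leq U$ on $Q$. Since $y$ was arbitrary, the proof is complete.
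\end{proof}

\end{document}
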